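\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Sharp bounds for almost fixed points]
{Sharp bounds for almost fixed points of finite group actions on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S17, 57S25, 55M35}

\begin{document}

\begin{abstract}
Let $X$ be a compact smooth manifold of dimension $n\geq2$ and total Betti number $b$,
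all of whose connected components have nonzero Euler characteristic. We prove that a
finite group acting smoothly on $X$ has a subgroup $G_0$ of index at most $(n^nb)^{cb}$
such that $\chi(Y^{G_0})=\chi(Y)$ for every component $Y$. Here $c$ is an absolute
constant. The bound is optimal up to the value of $c$, already for disjoint unions of
disks. This gives the order of growth of the logarithm of the constant in Mundet i Riera's
almost fixed point theorem. For the $n$-disk we show that the best constant is
$n^{(1/2+o(1))n}$ among solvable groups and $(n/\log n)^{n/2}e^{O(n)}$ among abelian
groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Smooth actions}
A finite group acting smoothly on a closed disk need not fix a point, but it always has a
small orbit. Mundet i Riera \cite{M1} proved this for every compact manifold $X$ whose
integral cohomology is torsion free and concentrated in even degrees. He showed that each
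finite group acting smoothly on $X$ has a subgroup $G_0$, of index bounded in terms of
$\dim X$ and $H^*(X;\ZZ)$, such that
\begin{equation}\label{eq:goal}
\chi(Y^{G_0})=\chi(Y)\qquad\text{for every connected component }Y\subseteq X.
\end{equation}
Later \cite{M3} he obtained orbits of bounded size for continuous actions on any compact
connected manifold with nonzero Euler characteristic.

How large is the bound? The problem of finding its optimal value is raised in \cite{M1}.
Neither paper estimates it for arbitrary finite groups. For abelian groups acting on the
$n$-disk, \cite{M1} gives a bound of size $n^{n/2}e^{O(n)}$, and it gives a similar one
for even dimensional spheres.

For a compact connected manifold $Y$ put $b(Y)=\max_p\dim H^*(Y;\FF_p)$, where $p$ runs
over the primes. For a compact manifold $X$ let $b(X)$ be the sum of the numbers $b(Y)$
over its components. For the manifolds considered in \cite{M1} we have $b(X)=\chi(X)$.
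We say that $X$ has {\bf type $(n,b)$} if it is a compact smooth manifold, possibly with
boundary, with $\dim X\leq n$ and $b(X)\leq b$, and all its components have nonzero
Euler characteristic. Let $C(n,b)$ be the least number such that every finite group acting
smoothly on a manifold of type $(n,b)$ has a subgroup $G_0$ of index at most $C(n,b)$
satisfying (\ref{eq:goal}).

\begin{theorem}\label{thm:main}
There are absolute constants $c$ and $n_0$ such that, for every $b\geq1$,
$$C(n,b)\leq (n^nb)^{cb}\quad\text{if }n\geq 2,\qquad
C(n,b)\geq (n^nb)^{b/3}\quad\text{if }n\geq n_0.$$
The lower bound holds already for the disjoint union of $b$ disks of dimension $n$.
\end{theorem}

Thus $\log C(n,b)$ has order $b(n\log n+\log b)$, uniformly in $n\geq n_0$ and $b$.
The same is true if one allows only the manifolds of \cite{M1}.

\subsection{Algebraic actions}
A finite group of polynomial automorphisms of $\RR^n$ acts smoothly on a compact manifold
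whose interior is equivariantly diffeomorphic to $\RR^n$ \cite[Theorem 4.1]{PR}. Nonempty
fixed point sets meet the interior. Hence Theorem \ref{thm:main} gives the following
quantitative form of an application found in \cite{M1}.

\begin{corollary}
For $n\geq2$, every finite group of polynomial automorphisms of $\RR^n$ has an orbit with
at most $n^{cn}$ points.
\end{corollary}

\subsection{Jordan constants and actions of abelian groups}
As in \cite{M1}, the upper bound is obtained by passing first to an abelian subgroup. The
existence of an abelian subgroup of bounded index is proved in \cite{M2}, on the basis of
\cite{MT}. We give a different proof, which provides a bound.

\begin{theorem}\label{thm:jordan}
A finite group acting smoothly and effectively on a connected manifold of type $(n,b)$
has an abelian subgroup of index at most $n^{O(nb)}$.
\end{theorem}

For bounded $b$ the order of the exponent is optimal, since the symmetric group $S_{n+1}$
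acts effectively on $D^n$. The classification of finite simple groups is used only to pass
from solvable to arbitrary groups in this theorem.

\begin{theorem}\label{thm:abelian}
Let a finite abelian group act smoothly on a manifold $X$ of type $(n,b)$, and trivially
on $H^*(X;\QQ)$. Then it has a subgroup $G_0$ of index at most $n^{O(nb)}$ satisfying
{\rm(\ref{eq:goal})}.
\end{theorem}

\subsection{The constants for disks}
For acyclic manifolds we can be more precise.

\begin{theorem}\label{thm:acyclic}
Let a finite group $G$ act smoothly on a compact $\ZZ$-acyclic manifold $X$ of dimension
$n\geq2$. There is a subgroup $G_0\leq G$ with $\chi(X^{G_0})=1$ and
\begin{enumerate}
\item $[G:G_0]\leq (n/\log n)^{n/2}e^{O(n)}$ if $G$ is abelian;
\item $[G:G_0]\leq n^{n/2}e^{O(n)}$ if $G$ is solvable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:examples}
For every large enough $n$, some finite abelian group acts smoothly on $D^n$ in such a
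way that every orbit has at least $(n/\log n)^{n/2}e^{-O(n)}$ points.
\end{theorem}

So the bound of \cite{M1} for abelian groups on disks can be divided by
$(\log n)^{n/2}$, and by no more than that, up to factors $e^{O(n)}$. For solvable groups
the logarithm of the best constant is asymptotic to $\frac12n\log n$. Doubling the disk
shows that Theorem \ref{thm:examples} also holds for $S^n$.

Some questions remain open. For arbitrary finite groups acting on $D^n$ we obtain the
order $n\log n$ of the logarithm of the best constant, but we do not prove that the
coefficient is again $\frac12$. The optimality in $b$ in Theorem \ref{thm:main} uses
disconnected manifolds, and we do not claim it for connected ones. Our upper bounds use
tangent representations, so they do not cover the continuous actions of \cite{M3}.

\subsection{Notation and conventions}
Groups acting on manifolds are finite and act smoothly, and $n\geq2$. The constants implied
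by $O(\cdot)$ are absolute. If $A$ is abelian, $A_p$ is its Sylow $p$-subgroup. We write
$O_p(G)$ and $O_{p'}(G)$ for the largest normal $p$-subgroup and $p'$-subgroup of $G$,
and $O_{p',p}(G)$ for the preimage in $G$ of $O_p(G/O_{p'}(G))$. We freely use the
estimates of Chebyshev and Mertens:
$$\sum_{p\leq t}1=O\Big(\frac t{\log t}\Big),\qquad \sum_{p\leq t}\log p=O(t),\qquad
\sum_{p\leq t}\frac{\log p}{p}=\log t+O(1).$$

\subsection{Remark}
Two ideas are taken from \cite{M1}: to look for a subgroup with the same fixed points as
one of its elements, and to find that element by averaging. The use of subgroups whose
order involves two primes goes back to \cite{MT,M2}. Lemma \ref{lemma:count} was
suggested by Duflot's filtration of the equivariant cohomology of an elementary abelian
$p$-group \cite{Du}. Related bounds on numbers of stabilizers and on Betti numbers of
orbit spaces appear in \cite{CMPS} and \cite{KS}. The proof of Theorem
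\ref{thm:examples} follows Oliver's method for building contractible complexes \cite{O},
and the method of equivariant thickening (see \cite{Pw}). What is new there is the choice
of the group and the control of the stabilizers and of the dimension.

\subsection{Contents of the paper}
Section \ref{s:prelim} collects the tools. In Section \ref{s:count} we count orbit types
of $p$-groups. Theorems \ref{thm:abelian}, \ref{thm:jordan}, \ref{thm:acyclic} and
\ref{thm:examples} are proved in Sections \ref{s:abelian} to \ref{s:examples}, in this
order. Theorem \ref{thm:main} is deduced in Section \ref{s:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Fixed point sets}
The following facts are standard consequences of local linearization, equivariant
triangulation, Smith theory and the Lefschetz formula; see \cite{B,tD}.

\begin{lemma}\label{lemma:standard}
Let $G$ act on a compact manifold $Y$.
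\begin{enumerate}
\item $Y^G$ is a neat submanifold, and the isomorphism class of the $G$-module $T_xY$ is
locally constant in $x\in Y^G$. This module is faithful if $Y$ is connected and the
action is effective.
\item Let $G$ be a $p$-group. Then $\dim H^*(Y^G;\FF_p)\leq\dim H^*(Y;\FF_p)$ and
$\chi(Y^G)\equiv\chi(Y)\bmod p$. In particular $Y^G$ is $\FF_p$-acyclic if $Y$ is. If
$\chi(Y)\neq0$, the size of a smallest orbit divides $\chi(Y)$.
\item If $\gamma\in G$ acts trivially on $H^*(Y;\QQ)$, then $\chi(Y^\gamma)=\chi(Y)$.
\item If $\gamma$ is a product of commuting elements $\gamma_i$ of pairwise coprime
orders, then $Y^\gamma=\bigcap_iY^{\gamma_i}$.
\end{enumerate}
\end{lemma}

\subsection{Finite groups}
We use the following known results.
\begin{itemize}
\item[(G1)] A finite $p$-subgroup of $\GL(n,\CC)$ is monomial. So it has an abelian normal
subgroup which is generated by $n$ elements and whose index divides $n!$. This index is
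at most $p^n$.
\item[(G2)] (Hall--Higman; see \cite[\S\S6.3, 6.5]{G}.) Let $G$ be solvable and let $P$
be a Sylow $p$-subgroup of $O_{p',p}(G)$. Then $C_G(P)\leq O_{p',p}(G)$, and
$G/O_{p',p}(G)$ acts faithfully on the Frattini quotient of
$O_{p',p}(G)/O_{p'}(G)\simeq P$. If $p\geq5$, every abelian normal subgroup of a Sylow
$p$-subgroup of $G$ lies in $O_{p',p}(G)$.
\item[(G3)] (P\'alfy \cite{P}, Wolf \cite{W}.) A solvable group with a faithful completely
reducible representation on a finite vector space $E$ has order at most $|E|^{9/4}$.
\item[(G4)] (Dornhoff \cite{Do}.) A finite solvable subgroup of $\GL(n,\CC)$ has an
abelian normal subgroup of index at most $e^{O(n)}$.
\end{itemize}

\begin{lemma}\label{lemma:fitting}
Let $G$ be solvable. If a $q$-subgroup $R\leq O_{q',q}(G)$ centralizes $O_p(G)$ for all
$p\neq q$, then $R\leq O_q(G)$.
\end{lemma}
\begin{proof}
Let $F$ be the Fitting subgroup of $O_{q'}(G)$ and let $D$ be the centralizer of $F$ in
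$O_{q',q}(G)$. Then $D$ is normal in $G$ and contains $R$. The Fitting subgroup of a
solvable group contains its centralizer, so $D\cap O_{q'}(G)$ lies in $F$ and is central
in $D$. The quotient of $D$ by it is a $q$-group. Hence $D$ is nilpotent, and its Sylow
$q$-subgroup is normal in $G$.
\end{proof}

\begin{lemma}\label{lemma:coprime}
Let an abelian $q$-group $R$ act nontrivially on a $p$-group $N$, with $p\neq q$. Let $T$
be a faithful complex representation of $N\rtimes R$. There are a nontrivial irreducible
summand $U$ of $T$ and characters $\theta,\rho$ of $R$, with $\rho$ of order $q$, such
that $\theta\rho^j$ occurs in $U|_R$ for at least $\max\{2,q-1\}$ residues $j$ modulo $q$.
\end{lemma}
\begin{proof}
Choose $U$ on which $[N,R]$ acts nontrivially, and an irreducible constituent $\eta$ of
$U|_N$. If $\eta$ is not $R$-invariant, Clifford's theorem shows that $U$ is induced from
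$NR'$ for some $R'<R$ of index $q$. Then $U|_R$ is induced from $R'$, and we take $\rho$
with kernel $R'$.

If $\eta$ is invariant, it has a unique extension $\tilde\eta$ to $N\rtimes R$ whose
determinant is trivial on $R$, and $U$ is the product of $\tilde\eta$ and a character of
$R$ \cite[Corollaries 6.28 and 6.17]{I}. By uniqueness, $\tilde\eta$ is fixed by the
Galois automorphisms which fix the roots of unity of $p$-power order. So the set $\Sigma$
of characters in $\tilde\eta|_R$ is closed under raising to powers prime to $q$. Also
$|\Sigma|\geq2$, since otherwise $R$ would act on $U$ by scalars. If $\lambda\in\Sigma$
has order $q^e\geq q^2$, put $\rho=\lambda^{q^{e-1}}$; then $\lambda\rho^j\in\Sigma$ for
all $j$. Suppose that there is no such $\lambda$. For odd $q$, the set $\Sigma$ contains
the $q-1$ nontrivial powers of a character of order $q$. For $q=2$ it contains two
characters whose ratio has order $2$.
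\end{proof}

\section{Counting orbit types of $p$-groups}\label{s:count}

\subsection{A weighted Smith inequality}
Let a $p$-group $P$ act simplicially on a finite complex, and let $U$ be the complement of
an invariant subcomplex. Write $h^j(U)=\dim H^j_c(U;\FF_p)$, and let $U_\ell$ be the union
of the orbits of size $p^\ell$. Fix $0<x<1$ and put
$$W(U)=\sum_j(1-x)^{-j}h^j(U).$$

\begin{lemma}\label{lemma:count}
We have $\sum_{\ell\geq0}x^\ell\,W(U_\ell/P)\leq W(U)$.
\end{lemma}
\begin{proof}
We use induction on $|P|$, the case $P=1$ being trivial. Let $C\leq P$ be central of order
$p$ and put $U'=(U\setminus U^C)/C$. The Smith--Floyd inequalities
\cite[III.3 and III.4.1]{B} say that, for all $k\geq0$,
$$h^k(U')+\sum_{j\geq k}h^j(U^C)\leq\sum_{j\geq k}h^j(U).$$
Put $c_0=1$ and $c_k=x(1-x)^{-k}$ for $k\geq1$, so that
$c_0+\dots+c_j=(1-x)^{-j}$. Multiplying by $c_k$ and summing over $k$ we get
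$$xW(U')+W(U^C)\leq W(U).$$
The space $U_\ell/P$ is the union of the closed subset $(U^C)_\ell/(P/C)$ and its
complement $U'_{\ell-1}/(P/C)$. By the long exact sequence, $W$ is subadditive for such
decompositions. It remains to apply the inductive hypothesis to the actions of $P/C$ on
$U^C$ and $U'$.
\end{proof}

\subsection{The fixed point set of a random element}
Let $Y$ be a compact connected manifold of dimension at most $n$, and put $b=b(Y)$ and
$m=n+1$. Let an abelian $p$-group $A$ act on $Y$. For $\gamma\in A$ let $A_Y(\gamma)$ be
the subgroup of elements fixing $Y^\gamma$ pointwise. It contains $\gamma$, and its fixed
point set is $Y^\gamma$. Let $e(A,Y)$ be the average of $\log[A:A_Y(\gamma)]$ over
$\gamma\in A$.

\begin{lemma}\label{lemma:random}
\begin{enumerate}
\item $e(A,Y)\leq 10bm(\log p)/p$. In particular, if $p>10bm$ then $Y^\gamma=Y^A$ for some
$\gamma\in A$.
\item If $\chi(Y)\neq0$ and $m^2\leq p\leq b$, then $e(A,Y)=O(n\log b)$.
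\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the total space of the determinant of the tangent bundle of the interior of
$Y$. It is an orientable $A$-manifold of dimension at most $m$, and $\sum_jh^j(U)\leq b$
by Poincar\'e duality. It is the interior of a compact $A$-manifold, so Lemma
\ref{lemma:count} applies to it. The fixed point sets of subgroups of $A$ in $U$, and the
spaces $U_\ell/A$, are $\FF_p$-orientable manifolds without boundary. Indeed, for odd $p$
the normal bundles of fixed point sets admit complex structures, and a group of odd order
cannot reverse an orientation. Hence each of their components contributes to some $h^j$.

Call the components $S$ of the spaces $U_\ell/A$ strata. The points over a stratum $S$
have a common stabilizer $A_S$, of index $p^{\ell(S)}$ say. If $N_\ell$ is the number of
strata with $\ell(S)=\ell$, Lemma \ref{lemma:count} gives
\begin{equation}\label{eq:count}
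\sum_\ell N_\ell x^\ell\leq b(1-x)^{-m},\qquad\text{and in particular}\qquad
\sum_\ell N_\ell m^{-\ell}\leq4b.
\end{equation}

By Smith's inequality $U^\gamma$ has at most $b$ components. Each of them contains a point
whose stabilizer fixes the whole component, because a manifold is not a finite union of
submanifolds of positive codimension. Therefore $A_Y(\gamma)$ contains the intersection
of at most $b$ groups $A_S$, each containing $\gamma$. Put
$L=\log_p[A:A_Y(\gamma)]$. For any $t\geq0$ we obtain
$L\leq bt+\sum_{S:\,\gamma\in A_S}\max\{\ell(S)-t,0\}$. A random $\gamma$ lies in $A_S$
with probability $p^{-\ell(S)}$, so the average of $L$ is at most
$$bt+\sum_{\ell>t}(\ell-t)N_\ell\,p^{-\ell}.$$
If $p\geq2m$, take $t=0$. As $\ell(m/p)^\ell\leq m/p$, the average is at most $4bm/p$.
If $p<2m$, take $t=8m/p$ and use (\ref{eq:count}) with $x=3/(2p)$. We have
$(1-x)^{-m}\leq e^{3m/p}$, and $u(2/3)^u\leq1$ for $u\geq0$. So the average is at most
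$$bt+(2/3)^t\,b\,e^{3m/p}\leq 8bm/p+b\leq10bm/p.$$
This proves the inequality in (1). If $p>10bm$ the average is less than $1$, so $L=0$ for
some $\gamma$.

For (2), let $\mu$ be the largest $\ell(S)$ with $\gamma\in A_S$, or $0$ if there is no
such $S$. The exponent of $A/A_Y(\gamma)$ divides $p^\mu$. By Lemma \ref{lemma:standard},
the image of $A$ in $\Diff(Y)$ has a subgroup of index at most $b$ which fixes a point,
and which is therefore generated by $n$ elements. Hence
$[A:A_Y(\gamma)]\leq bp^{n\mu}$. By (\ref{eq:count}), the probability that $\mu\geq k$ is
at most $4b(m/p)^k\leq4bp^{-k/2}$. So the average of $\mu$ is at most $2\log_p(4b)+2$.
Since $p\leq b$, statement (2) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:abelian}}\label{s:abelian}

Let $A$ be the group and put $m=n+1$. Since $A$ acts trivially on $H^0(X;\QQ)$, it
preserves each component $Y$ of $X$. Say that a prime $p$ is relevant for $Y$ if
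$p\leq10mb(Y)$. Use part (2) of Lemma \ref{lemma:random} for $m^2\leq p\leq b(Y)$, and
part (1) for $p<m^2$ and for $b(Y)<p\leq10mb(Y)$. This gives
\begin{equation}\label{eq:relevant}
\sum_{p\text{ relevant for }Y}e(A_p,Y)=O(b(Y)\,n\log n).
\end{equation}

For each $p$ choose $\gamma_p\in A_p$ such that the sum of the numbers
$\log[A_p:(A_p)_Y(\gamma_p)]$, over the components $Y$ for which $p$ is relevant, does not
exceed its average. Let $B_p$ be the intersection of these groups $(A_p)_Y(\gamma_p)$, or
$A_p$ if there are none, and let $G_0=\prod_pB_p$. Summing (\ref{eq:relevant}) over $Y$ we
get $\log[A:G_0]=O(bn\log n)$.

Fix a component $Y$. If $p$ is relevant for $Y$, then $\gamma_p\in B_p$ and
$Y^{B_p}=Y^{\gamma_p}$. If it is not, Lemma \ref{lemma:random}(1), applied to $B_p$, gives
an element of $B_p$ whose fixed point set in $Y$ is $Y^{B_p}$. The product $\gamma$ of
these elements over all $p$ satisfies $Y^\gamma=Y^{G_0}$. By Lemma
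\ref{lemma:standard}(3), $\chi(Y^{G_0})=\chi(Y)$. \qed

\section{Proof of Theorem \ref{thm:jordan}}\label{s:jordan}

Let $G$ act effectively on a connected manifold $Y$ of type $(n,b)$. Put
$\chi=|\chi(Y)|$, so that $1\leq\chi\leq b$. By Lemma \ref{lemma:standard} and (G1):
\begin{itemize}
\item[($*$)] every $p$-subgroup $P\leq G$ has an abelian subgroup $B$, generated by $n$
elements, whose index divides $\chi\cdot n!$ and is at most $bp^n$. If $p\nmid\chi$, we
may take $B$ normal in $P$.
\end{itemize}

\subsection{Solvable groups}\label{ss:solvable}
Suppose that $G$ is solvable.

\emph{Step 1.} By ($*$), the Frattini quotient of a $p$-subgroup of $G$ has at most
$bp^{2n}$ elements. The group $G/O_{p',p}(G)$ acts faithfully on such a quotient, by (G2).
It has no nontrivial normal $p$-subgroup, so it also acts faithfully on the direct sum of
the composition factors. By (G3) its order is at most $(bp^{2n})^{9/4}$. Hence
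$$G_1=\bigcap_{p\leq3b}O_{p',p}(G)$$
has index $e^{O(nb)}$ in $G$. It has a normal $p$-complement for every $p\leq3b$.

\emph{Step 2.} Fix a prime $q$ and a Sylow $q$-subgroup $Q$ of $G_1$. Take $B\leq Q$ as in
($*$) and put $B'=\{a^\chi\mid a\in B\}$. Then $[Q:B']$ divides $\chi^{n+1}n!$. Moreover
$B'\leq O_{q',q}(G_1)$. This is trivial for $q\leq3b$. For $q>3b$ we have $q\geq5$ and
$q\nmid\chi$, so it follows from (G2).

Choose a point $x$ in each component of $Y^{B'}$, and let $V$ be the sum of the
corresponding $B'$-modules $T_xY\otimes\CC$. Then $\dim V\leq nb$.

Suppose that a subgroup $R\leq B'$ does not centralize $N=O_p(G_1)$, for some $p\neq q$.
Then $p>3b$, because a normal $p$-complement would contain $R$ and centralize $N$. The
integers $\chi(Y^N)$ and $\chi(Y)$ are congruent modulo $p$ and have absolute value at
most $b$, so they are equal. Hence $B$ has an orbit in $Y^N$ whose size divides $\chi$,
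and $B'$ fixes a point $y\in Y^N$. The space $T_yY\otimes\CC$ is a faithful $NB'$-module,
and as a $B'$-module it is a summand of $V$. Apply Lemma \ref{lemma:coprime} to it. We find
that $q\leq n+1$, and that replacing $R$ by its subgroup $\Ker\rho$, of index $q$, lowers
the number of distinct characters of $R$ in $V$ by at least $\max\{1,q-2\}$.

Start with $R=B'$ and repeat this replacement for as long as possible. By Lemma
\ref{lemma:fitting} we end with an abelian group $R_q\leq O_q(G_1)$. It satisfies
$$[B':R_q]\leq q^{\,nb/\max\{1,q-2\}},\qquad\text{and }R_q=B'\text{ if }q>n+1.$$
The groups $R_q$ commute with each other. Their product is abelian, and its index in $G_1$
is at most
$$\chi^{n+1}\,n!\prod_{q\leq n+1}q^{\,nb/\max\{1,q-2\}}=n^{O(nb)}.$$

\subsection{Arbitrary groups}
Let $j(H)$ be the least index of an abelian subgroup of $H$. This number does not increase
on passing to subgroups, and it is at least the product of its values on the factors of
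any subnormal series of $H$.

For a nonabelian simple group $S$, let $B_S$ be the normalizer of a Sylow $p_S$-subgroup.
Here $p_S$ is a defining characteristic if $S$ is of Lie type, and $p_S=2$ otherwise. The
group $B_S$ is solvable: in the first case it is a Borel subgroup, and in the second the
odd order theorem applies. By Burnside's transfer theorem it is not abelian, so
$j(B_S)\geq2$.

We claim that $|S|\leq j(B_S)^{O(1)}$ unless $S=\Alt_k$ with $k\geq6$. Since
$j(B_S)\geq2$, we may ignore constant factors and finitely many groups. By the
classification we may then assume that $S$ is of Lie type. If $S=\PSL(2,s)$, then
$j(B_S)\geq(s-1)/2$ and $|S|\leq s^3$. Otherwise every abelian subgroup of $S$ has order
less than $|S|^{1/3}$, by Vdovin's theorem \cite{V}. The underlying root system has rank
$r\geq2$ and $\nu\geq3r/2$ positive roots. If $s$ is the field parameter, the order
formulas give $|S|=O(s^{2\nu+r})$ and $|B_S|\geq s^\nu$. So $|S|^{3/8}=O(|B_S|)$, whence
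$|S|^{1/24}=O(j(B_S))$. This proves the claim.

Let $S_1,\dots,S_t$ be the nonabelian composition factors of $G$, with multiplicities.
There is a solvable subgroup $\Gamma\leq G$ with a subnormal series whose factors are the
groups $B_{S_i}$ and the abelian composition factors of $G$. To see this, take a minimal
normal subgroup $N$ and, by induction, such a subgroup $\overline\Gamma\leq G/N$. If $N$ is
abelian, let $\Gamma$ be the preimage of $\overline\Gamma$. If $N\simeq S^u$, let $H$ be the
normalizer in $G$ of a Sylow $p_S$-subgroup of $N$. Then $G=NH$ by the Frattini argument,
and $H\cap N\simeq B_S^u$. In this case let $\Gamma$ be the preimage of $\overline\Gamma$
in $H$.

We have $[G:\Gamma]\leq\prod|S_i|$ and $\prod j(B_{S_i})\leq j(\Gamma)\leq n^{O(nb)}$. In
view of the claim, it only remains to bound the product of the orders of the factors
$\Alt_{k_i}$ with $k_i\geq6$. A Sylow $2$-subgroup of $\Alt_k$ contains a direct product
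of $\lfloor k/6\rfloor\geq k/12$ dihedral groups of order $8$. Applying ($*$) to a Sylow
$2$-subgroup of $G$ we get $2^{\sum k_i/12}\leq 2^nb$. Therefore
$$\prod k_i!\leq\lfloor12(n+\log_2b)\rfloor!\leq n^{O(nb)},$$
and the proof is complete. \qed

\section{Proof of Theorem \ref{thm:acyclic}}\label{s:acyclic}

We may assume that the action is effective and that $G\neq1$.

We first recall the averaging argument of \cite[\S5]{M1}. Let $R\leq G$ be an abelian
$q$-group and let $x\in X^R$. Let $K_1,\dots,K_r$ be the kernels of the distinct nontrivial
real irreducible summands of $T_xX$, with $[R:K_i]=q^{e_i}$. For $\gamma\in R$ let
$K(\gamma)\leq R$ be the intersection of the $K_i$ which contain $\gamma$. The manifolds
$X^{K(\gamma)}\subseteq X^\gamma$ are connected and have the same tangent space at $x$, so
they are equal. The average of $\log_q[R:K(\gamma)]$ is at most
$\sum e_iq^{-e_i}\leq r/q$. So for some $\gamma$
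\begin{equation}\label{eq:generic}
X^\gamma=X^{K(\gamma)},\qquad [R:K(\gamma)]\leq q^{\lfloor r/q\rfloor}.
\end{equation}

\subsection{Abelian groups}
Let $G=A$ be abelian. Choose a prime $p$ for which the dimension $d$ of $Y=X^{A_p}$ is
least; then $d<n$. The manifold $Y$ is $\FF_p$-acyclic, hence connected and
$\QQ$-acyclic. Let $Z\geq A_p$ be the kernel of the action of $A$ on $Y$. Given elements
$\gamma_q\in A_q$ for $q\neq p$, put $G_0=Z\prod_qK(\gamma_q)$ and $\gamma=\prod\gamma_q$.
Then $X^{G_0}=Y^\gamma$ has Euler characteristic $1$, and $[A:G_0]=\prod_qi_q$, where
$i_q=[A_q:Z_qK(\gamma_q)]$. We can choose $\gamma_q$ in two ways.

First, for odd $q$ we have $r\leq(n-d)/2$ by the choice of $p$. So (\ref{eq:generic}) gives
a choice with $\log_qi_q\leq\lfloor(n-d)/(2q)\rfloor$. For $q=2$ it gives $i_2\leq2^n$.

Second, let $K'\leq A_q$ be the intersection of those $K_i$ which contain $\gamma_q$ and
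have $e_i\geq2$. By averaging we can arrange that $\log_q[A_q:K']\leq2n/q^2$. The group
$K'/K(\gamma_q)$ is elementary abelian. The group $A_q/Z_q$ acts effectively on $Y$, and it
fixes a point because $\chi(Y)=1$. So it is generated by $d$ elements, and
$[Z_qK':Z_qK(\gamma_q)]\leq q^d$. This gives $\log_qi_q\leq d+2n/q^2$.

Use the second choice for $q\leq n/(d+1)$ and the first for larger $q$. Then
$$\log[A:G_0]\leq\tfrac12(n-d)\log(d+1)+O(n).$$
Write $d+1=un/\log n$. If $u\leq1$, statement (1) follows at once. If $u>1$, it follows
from
$$(n-d)\log(d+1)\leq n\log\frac n{\log n}+n\log u-\frac d2\log n
\leq n\log\frac n{\log n}+\log n,$$
where we used $\log(n/\log n)\geq\frac12\log n$ and $\log u\leq u/2$.

\subsection{Solvable groups}
Let $G$ be solvable. By Step 1 of Subsection \ref{ss:solvable} we may assume, at the cost
of a factor $e^{O(n)}$, that $G$ has a normal $2$-complement and a normal $3$-complement.

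For each prime $q$ choose $H_q\leq O_q(G)$ as large as possible subject to having an
element whose fixed point set is $X^{H_q}$. Let $q^{\lambda_q}$ be the index of $H_q$ in a
Sylow $q$-subgroup. The group $G_0=\prod H_q$ satisfies $\chi(X^{G_0})=1$ by Lemma
\ref{lemma:standard}. We have to prove that
\begin{equation}\label{eq:target}
\sum_q\lambda_q\log q\leq\tfrac12n\log n+O(n).
\end{equation}
Step 2 of Subsection \ref{ss:solvable} and (\ref{eq:generic}) show that
$\lambda_2,\lambda_3\leq3n$.

Let $R$ be a $q$-subgroup, with $q\geq5$. The module $T=T_xX\otimes\CC$ does not depend on
$x\in X^R$. Let $m_U$ be the multiplicity in $T$ of an irreducible $R$-module $U$, and put
$$\psi(R)=\sum_U\min\{m_U,2\}\,(2\dim U-1)<2n.$$
We write $v_q$ for the $q$-adic valuation.

\begin{lemma}\label{lemma:psi}
Let $q\geq5$, let $M$ be normal in $G$ and let $Q$ be a Sylow $q$-subgroup of $M$. Then
$$\lambda_q\leq v_q([G:M])+\frac{\psi(Q)}{2(q-3)}.$$
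\end{lemma}
\begin{proof}
We descend from $Q$ through subgroups of index $q$, lowering $\psi$ by at least $2(q-3)$ at
each step. Note that $T$ is self-dual, while no nontrivial irreducible representation of a
group of odd order is self-dual.

Let $B$ be a maximal abelian normal subgroup of $Q$, so that $C_Q(B)=B$. If $B<R\leq Q$,
then $R$ moves some character of $B$ occurring in $T$. Hence some irreducible summand $U$
of $T|_R$ is induced from a subgroup $R'\geq B$ of index $q$ in $R$. Both $U$ and $U^*$
split into $q$ irreducible $R'$-modules. Now $\psi(R)$ is twice the dimension of
$T'=\bigoplus U^{\min\{m_U,2\}}$ minus its number of irreducible summands, and $\psi(R')$ is
at most the same expression for $T'|_{R'}$. So $\psi(R')\leq\psi(R)-2(q-1)$. In this way
we reach $B$, which lies in $O_{q',q}(M)$ by (G2).

Suppose next that $R\leq B$ does not centralize $N=O_p(M)$, for some $p\neq q$. Then $p$ is
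odd, as $M$ has a normal $2$-complement. Since $\chi(X^N)=1$, the group $NR$ fixes a point.
Apply Lemma \ref{lemma:coprime} to the complexified tangent space there. It contains
$U\oplus U^*$. Put $R'=\Ker\rho$, and group the characters of $R$ according to their
restrictions to $R'$. The classes of $\theta$ and $\theta^{-1}$ together contribute at
least $2(q-1)$ to $\psi(R)$, whether or not they coincide. They contribute at most $4$ to
$\psi(R')$. The contribution of any other class does not increase. So
$\psi(R')\leq\psi(R)-2(q-3)$.

By Lemma \ref{lemma:fitting} we end with an abelian group $R\leq O_q(M)\leq O_q(G)$ such
that $2(q-3)\log_q[Q:R]\leq\psi(Q)-\psi(R)$. Finally we apply (\ref{eq:generic}) to $R$,
noting that $r\leq\psi(R)/2$.
\end{proof}

Taking $M=G$ we see that $\lambda_q=0$ for $q\geq n+3$. For $p\neq q$ put
$a_{qp}=v_q([G:O_{p'}(G)])$.

\begin{lemma}\label{lemma:local}
For every prime $p$ we have $\sum_{q\neq p}a_{qp}\log q=O(n)$.
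\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $O_{p',p}(G)$ and let $\Delta$ be a Hall $p'$-subgroup
of $N_G(P)/C_G(P)$. We have $G=O_{p'}(G)N_G(P)$ and $C_G(P)\leq O_{p',p}(G)$, so the sum is
at most $\log|\Delta|$. As $X^P$ is connected, $\Delta$ permutes the irreducible
constituents of the $P$-module $T_xX\otimes\CC$, where $x\in X^P$. Choose one constituent
in each orbit. Extend it to its stabilizer in $P\rtimes\Delta$, which is possible by
coprimality \cite[Corollary 6.28]{I}, and induce to $P\rtimes\Delta$. The sum of these
representations has dimension at most $n$ and is faithful on $P$. Since
$O_{p'}(P\rtimes\Delta)=1$, it is faithful, and every abelian normal subgroup of
$P\rtimes\Delta$ is a $p$-group. By (G4), $|\Delta|\leq e^{O(n)}$.
\end{proof}

Let $p,q\geq5$ be distinct primes and let $H$ be a Hall $\{p,q\}$-subgroup of $G$. Then
$Q=H\cap O_{p'}(G)$ is a Sylow $q$-subgroup of $O_{p'}(G)$, and $P=H\cap O_{q'}(G)$ is a
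Sylow $p$-subgroup of $O_{q'}(G)$. Both are normal in $H$, so they commute. Since
$\chi(X^Q)=1$, the group $Q\times P$ fixes a point. The complexified tangent space there is
a sum of tensor products of an irreducible $Q$-module and an irreducible $P$-module. A
summand whose factors have dimensions $d$ and $d'$ contributes to $\psi(Q)+\psi(P)$ at most
$$\min\{d',2\}(2d-1)+\min\{d,2\}(2d'-1)\leq dd'(2+1/p+1/q).$$
This inequality holds because $d$ is $1$ or at least $q$, and $d'$ is $1$ or at least $p$.
The numbers $dd'$ add up to $n$, so Lemma \ref{lemma:psi} gives
\begin{equation}\label{eq:pair}
(q-3)(\lambda_q-a_{qp})+(p-3)(\lambda_p-a_{pq})\leq n(1+1/p+1/q).
\end{equation}

Now let $p,q$ range over the primes in $[5,n+2]$. Put $w_q=(\log q)/(q-3)<1$ and
$\sigma=\sum w_q=\log n+O(1)$. Multiply (\ref{eq:pair}) by $w_pw_q$ and sum over all
ordered pairs $p\neq q$. By Lemma \ref{lemma:local} and the bound $\sum w_p/p=O(1)$,
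$$2(\sigma-1)\sum_q\lambda_q\log q\leq n\sigma^2+O(n\sigma).$$
This proves (\ref{eq:target}) for large $n$. For bounded $n$ it follows from Lemma
\ref{lemma:psi} with $M=G$. \qed

\section{Proof of Theorem \ref{thm:examples}}\label{s:examples}

We build a contractible complex of dimension $3$ with small stabilizers. Then we thicken
it, using a representation in which the different primes share almost all the coordinates.

\subsection{The group and the representation}
Let $m$ be a large integer and put $w=\lceil m/\sqrt{\log m}\rceil$. In this section $p$
and $q$ denote primes in the interval $[\log m,m)$. Call $q$ low if $q<\log^2m$, and high
otherwise. Put $d_q=\lfloor(m-w)/(q+1)\rfloor$ for low $q$ and
$d_q=\lfloor m/(q+1)\rfloor$ for high $q$. Let
$$A_q=(\FF_q^2)^{d_q},\qquad A=\prod_qA_q,\qquad N_q=q^{d_q}.$$
We call the $d_q$ factors $\FF_q^2$ the blocks of $A_q$. A subgroup of $A_q$ is
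{\bf split} if it is a product of subgroups of the blocks. It is {\bf small} if it projects
onto no block. Cyclic subgroups are small, and small subgroups have index at least $N_q$.

Let $\hH$ be the set of subgroups $H=\prod H_q$ of $A$ such that every $H_q$ is split and
at most two of them fail to be small. It is closed under intersections and contains all
split subgroups of each $A_q$. Since $\log N_q\leq m$, every $H\in\hH$ satisfies
\begin{equation}\label{eq:index}
\log[A:H]\geq\sum_qd_q\log q-2m\geq m\log\frac m{\log m}-O(m).
\end{equation}

\begin{lemma}\label{lemma:V}
There is a unitary representation $V$ of $A$, of complex dimension $m+O(m/\log m)$, with
the following property. If $P\leq A_p$ is split and $g\in A\setminus P$, then
$V^{\la P,g\ra}$ has real codimension at least $2$ in $V^P$, and at least $4$ if $P=1$.
\end{lemma}
\begin{proof}
We let each $A_q$ act diagonally in a fixed basis, so that these actions commute. Each
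$A_q$ acts trivially wherever no action is specified.

Consider a set of primes contained in an interval $[t,t']$. Assign to them nonempty subsets
$J_q$ of a set $J$ with $O(\log t')$ elements, none of the subsets containing another. Take
one copy of $\CC^{\lfloor2m/t\rfloor}$ for each $j\in J$, and let $A_q$ act faithfully on
the copies with $j\in J_q$. For $p\neq q$ in the set, $A_q$ then acts faithfully on the
subspace fixed by $A_p$. The high primes give in this way a space $W_{\rm high}$ of
dimension $O(m/\log m)$. The low primes give a space $W_{\rm low}$ of dimension
$O(m\log\log m/\log m)$, which is at most $w$.

Put $V=\CC^m\oplus W_{\rm high}\oplus\CC^{\lfloor2m/\log m\rfloor}$. For each block of
$A_q$ and each of the $q+1$ lines $L$ in it, choose a character of $A_q$ whose kernel is
the product of $L$ and the other blocks. Let $A_q$ act through these characters on the
first $d_q(q+1)$ coordinates of $\CC^m$. For high $q$, let $A_q$ also act on
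$W_{\rm high}$. For low $q$, let it also act on a copy of $W_{\rm low}$ placed in the last
$w$ coordinates of $\CC^m$, and faithfully on the third summand of $V$. Then $A_q$ acts
faithfully on $V^{A_p}$ whenever $p\neq q$.

Given $P$ and $g$, some primary component $h\in A_q$ of $g$ is not in $P$. If $q\neq p$,
then $h$ acts nontrivially on $V^{A_p}\subseteq V^P$. If $q=p$, then in some block there is
a line which contains the factor of $P$ but not the component of $h$. The corresponding
coordinate is fixed by $P$ and moved by $h$. Finally, any nontrivial element of $A_q$ moves
at least $q\geq2$ coordinates.
\end{proof}

\subsection{A graph}
By an $\hH$-graph we mean an $A$-complex of the form $\bigsqcup_{H\in\hH}A/H\times F_H$,
where each $F_H$ is a finite graph with trivial action.

\begin{lemma}\label{lemma:graph}
There is an $\hH$-graph $K_0$, in which each $F_H$ has an isolated vertex, such that
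$\chi(K_0^D)=1$ for every $D\leq A$ with at most one noncyclic Sylow subgroup.
\end{lemma}
\begin{proof}
We work in the Burnside ring of $A$. For a block $E$ of $A_q$ consider the virtual $A$-set
$\sum_L[E/L]-[E/0]$, where $L$ runs over the lines of $E$. The number of its $D$-fixed
points is $0$ if $D$ projects onto $E$, and $q$ otherwise. Let $y_q$ be the product of
these virtual sets over the blocks of $A_q$. Then $|y_q^D|$ is $N_q$ if $D_q$ is small, and
$0$ otherwise.

For each pair $T=\{p,q\}$ choose an integer $c_T$ congruent to $1$ modulo $N_pN_q$ and to
$0$ modulo every other $N_r$. Put
$$c_{\{p\}}=1-\sum_{q\neq p}c_{\{p,q\}},\qquad c_\emptyset=1-\sum_{|T|=1,2}c_T.$$
Then $\sum_Tc_T=1$, and $\sum_{T\ni p}c_T=1$ for each $p$. Reducing the definitions modulo
$N_q$ shows that $N_q$ divides $c_T$ whenever $q\notin T$. Hence
$$z=\sum_{|T|\leq2}c_T\prod_{q\notin T}\frac{y_q}{N_q}$$
is an integral combination $\sum_{H\in\hH}z_H[A/H]$. The number $|z^D|$ is the sum of the
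$c_T$ over those $T$ which contain all primes $q$ such that $D_q$ is not small. It equals
$1$ if there is at most one such prime. It suffices to choose graphs $F_H$ with an isolated
vertex and with $\chi(F_H)=z_H$.
\end{proof}

\subsection{A contractible complex}
Call a finite $A$-CW complex {\bf admissible} if it is obtained from an $\hH$-graph by
attaching cells $A/P\times D^k$, where $P$ is a split subgroup of some $A_p$,
$1\leq k\leq3$, and $P=1$ if $k=3$. All stabilizers of an admissible complex belong to
$\hH$.

\begin{lemma}\label{lemma:complex}
There is a contractible admissible complex.
\end{lemma}
\begin{proof}
We start with $K_0$, and write $K$ for the complex built so far.

\emph{Step 1.} For each $p$ and each split $P\leq A_p$ with $P\neq1$, we make $K^P$
acyclic over $\FF_p$ by attaching cells $A/P\times D^k$ with $k=1,2$. We treat these
subgroups in order of decreasing size, so that fixed point sets already treated are not
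changed.

The set $K^P$ is nonempty by Lemma \ref{lemma:graph}. Attach $1$-cells to make it
connected. We claim that its reduced homology over $\FF_p$ is now concentrated in degree
$1$, and is a projective $\FF_p[A/P]$-module. If $P=A_p$ this holds because $K^P$ is a
graph and $A/P$ is a $p'$-group. Otherwise let $K'$ be the union of the sets $K^{P'}$, for
split $P'$ with $P<P'\leq A_p$. These sets are $\FF_p$-acyclic and form a family closed
under intersections, so $K'$ is $\FF_p$-acyclic. The cells of $K^P$ outside $K'$ have
dimension at most $1$, and their stabilizers have Sylow $p$-subgroup $P$. So the chain
complex of $(K^P,K')$ over $\FF_p$ is a map $C_1\to C_0$ of projective
$\FF_p[A/P]$-modules. It is onto because $K^P$ is connected, and the claim follows.

Write $A=A_p\times A'$. Being projective, $H_1(K^P;\FF_p)$ has the form
$\FF_p[A_p/P]\otimes E$ for some $\FF_p[A']$-module $E$. Its Brauer character at an element
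$a\neq1$ of $A'$ is
$$1-\chi(K^{\la P,a\ra})=1-\chi(K_0^{\la P,a\ra})=0.$$
So $E$ is a multiple of the regular module, and $H_1(K^P;\FF_p)$ is free over
$\FF_p[A/P]$. Attaching cells $A/P\times D^2$ along edge loops which represent a basis, we
make $K^P$ acyclic over $\FF_p$.

\emph{Step 2.} Attach free cells of dimensions $1$ and $2$ to make $K$ simply connected.
The module $\Lambda=H_2(K;\ZZ)$ is free over $\ZZ$. For each $p$, the set of points with
nontrivial stabilizer in $A_p$ is the union of the sets $K^P$, for split $1\neq P\leq A_p$.
It is $\FF_p$-acyclic as before. The chain complex of $K$ relative to it gives an exact
sequence
$$0\to\Lambda/p\Lambda\to C_2\to C_1\to C_0\to0$$
in which the $C_i$ are free over $\FF_p[A_p]$. So $\Lambda/p\Lambda$ is free over
$\FF_p[A_p]$ for every $p$ dividing $|A|$. By the theorem of Nakayama and Rim
\cite[VI.8]{Br}, this implies that $\Lambda$ is a projective $\ZZ A$-module.

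\emph{Step 3.} We make $H_2$ stably free. By Swan \cite{S}, the group
$\widetilde K_0(\ZZ A)$ is finite, and every finitely generated projective $\ZZ A$-module
embeds in a free one with finite index prime to any given positive integer. Choose
embeddings $\Lambda\to F$ and $\Lambda\to F'$ into free modules, with coprime indices. The
tensor product over $\ZZ$ of these two complexes is acyclic, so
$$0\to\Lambda\otimes\Lambda\to(F\otimes\Lambda)\oplus(\Lambda\otimes F')\to F\otimes F'\to0$$
is exact. Its last two terms are free, so $[\Lambda\otimes\Lambda]=0$ in
$\widetilde K_0(\ZZ A)$. Now tensor with $\Lambda$ the exact sequence
$$0\to\Lambda\to C_2(K)\to C_1(K)\to C_0(K)\to\ZZ\to0.$$
It follows that $[\Lambda]$ is an integral combination of the classes
$[\ZZ[A/H]\otimes\Lambda]$, for $H\in\hH$. As $\widetilde K_0(\ZZ A)$ is finite, there are
integers $k_H\geq0$ such that
$$\Lambda'=\Lambda\oplus\bigoplus_{H\in\hH}(\ZZ[A/H]\otimes\Lambda)^{k_H}$$
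is stably free.

Let $v_H$ be an isolated vertex of $K_0$ with stabilizer $H$. For each $H$, glue to $K$
exactly $k_H$ copies of $A/H\times K$, with the diagonal action, identifying $(aH,av_H)$
with $av_H$. The resulting complex is admissible, because $\hH$ is closed under
intersections and we have identified orbits of the same type consisting of isolated
vertices of the $\hH$-graphs. It is simply connected and $2$-dimensional, and its second
homology is $\Lambda'$. Attach free $2$-cells trivially to make this module free. By the
Hurewicz theorem we can then attach free $3$-cells along a basis. This gives a contractible
complex.
\end{proof}

\subsection{Thickening}
Let $K$ be the complex of Lemma \ref{lemma:complex}. Let $K_k$ now denote the union of its
$\hH$-graph and its cells of dimension at most $k$. For $0\leq k\leq3$ we construct a
compact smooth $A$-manifold $M_k$ such that:
\begin{itemize}
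\item $M_k$ is $A$-homotopy equivalent to $K_k$;
\item $TM_k\simeq M_k\times(V\oplus\RR^{5+k})$ equivariantly;
\item every stabilizer of $M_k$ is contained in a member of $\hH$.
\end{itemize}
Corners are always rounded equivariantly. To obtain $M_0$, replace each piece
$A/H\times F_H$ of the graph by $A/H\times\Sigma_H\times D(V)$. Here $\Sigma_H$ is a smooth
regular neighbourhood of $F_H$ in $\RR^5$, and $D(V)$ is the unit disk of $V$.

Suppose that $M=M_{k-1}$ has been constructed. A cell $A/P\times D^k$ to be attached
determines a map from $S^{k-1}$ to the interior of $M^P$. The points of $M^P$ with
stabilizer larger than $P$ lie in the submanifolds $M^{\la P,g\ra}$, for $g\notin P$. These
have codimension at least $k$ in $M^P$, by Lemma \ref{lemma:V} and the form of $TM$. So
after a homotopy the sphere avoids them. The group $A/P$ acts freely on their complement,
which has dimension at least $5$. By general position in the quotient, we may assume that
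the resulting maps $A/P\times S^{k-1}\to M$ are embeddings with disjoint images.

Let $\nu$ be the normal $P$-bundle in $M$ of one of these spheres. Along the sphere, placed
in $M\times\{1\}$, the tangent bundle of $M\times[0,1]$ is
$(TS^{k-1}\oplus\RR)\oplus\nu\simeq\RR^k\oplus\nu$. The trivialization of the tangent
bundle thus gives a map from $S^{k-1}$ to the Stiefel manifold of $k$-frames in
$V^P\oplus\RR^{5+k}$. This manifold is $4$-connected, so the map extends over $D^k$. Taking
orthogonal complements in $V\oplus\RR^{5+k}$, we get a $P$-bundle $\overline\nu$ over $D^k$
extending $\nu$, with a trivialization of $TD^k\oplus\overline\nu$ extending the given one.

Attach the handles $A\times_PD(\overline\nu)$ to $M\times[0,1]$ along invariant tubular
neighbourhoods of the spheres, and call the result $M_k$. It deformation retracts
equivariantly onto the union of $M\times[0,1]$ and the cores of the handles. This gives
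the first two properties. The stabilizers in a handle are subgroups of the corresponding
$P$, which gives the third.

The manifold $M_3$ is compact and contractible, of dimension $2\dim_\CC V+8$. The boundary
of $M_3\times[0,1]$ is the double of $M_3$, which is simply connected. By the
$h$-cobordism theorem, $M_3\times[0,1]$ is diffeomorphic to a disk. Multiplying by further
intervals, we get an action of $A$ on $D^n$ for each $n\geq2\dim_\CC V+9$. The sizes of its
orbits are bounded below by (\ref{eq:index}). Given a large $n$, Lemma \ref{lemma:V} allows
us to take $m=n/2-O(n/\log n)$. The right hand side of (\ref{eq:index}) is then at least
$\frac n2\log(n/\log n)-O(n)$, as required. \qed

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

Let $G$ act on a manifold $X$ of type $(n,b)$. By Minkowski's theorem \cite{Mi}, a finite
subgroup of $\GL(b,\QQ)$ has order at most $(2b)!$. So the kernel $G'$ of the action on
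$H^*(X;\QQ)$ has index at most $(2b)!$. It preserves each component $Y$. By Theorem
\ref{thm:jordan}, its image in $\Diff(Y)$ has an abelian subgroup of index at most
$n^{O(nb(Y))}$. The intersection of the preimages of these subgroups has index at most
$n^{O(nb)}$ in $G'$, and it acts on $X$ through an abelian group. Applying Theorem
\ref{thm:abelian} to that group and taking the preimage, we get a subgroup $G_0$
satisfying (\ref{eq:goal}), with
$$[G:G_0]\leq(2b)!\;n^{O(nb)}\leq(n^nb)^{O(b)}.$$

For the lower bound, let $A$ act on $D^n$ as in Theorem \ref{thm:examples}. If $n$ is large
enough, all its orbits have at least $n^{n/3}$ points. The wreath product $A\wr S_b$ acts on
the disjoint union of $b$ copies of $D^n$. A subgroup satisfying (\ref{eq:goal}) fixes a
point in each copy, so it lies in a product of $b$ point stabilizers of $A$. Its index is
therefore at least $b!\,n^{nb/3}\geq(n^nb)^{b/3}$. \qed

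\end{document}
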